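\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gb}{\overline{\gamma}}
\newcommand{\bb}{\overline{b}}
\newcommand{\dual}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\textsc{A short proof of the central limit theorem for\\
mean-field age-dependent Hawkes processes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
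\maketitle

\begin{abstract}
We give a short proof of Chevallier's functional central limit theorem for the
empirical measure of the ages in a mean-field network of age-dependent Hawkes
processes. For every size of the network, the fluctuations solve exactly a linear
system of the same form as the limit system. One deterministic estimate for this
system gives the moment bounds and the well-posedness of the limit, and reduces the
theorem to the convergence of the driving noise. No coupling with independent
particles is used, nor any tightness argument for the fluctuations. The convergence
holds in the original topology, and one of the original assumptions is removed.
\end{abstract}

\noindent\textit{Keywords}: Hawkes process, mean-field interaction, fluctuations,
Duhamel formula, continuous mapping.

\smallskip
\noindent\textit{Mathematical Subject Classification}: 60F17, 60G55, 60H15, 92B20

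\section{Introduction}

A Hawkes process \cite{Hawkes} is a point process whose past points act on its
present intensity. When the points are the spikes of a neuron, the intensity should
also depend on the \emph{age} of the neuron, that is, on the time since its last
spike. This led Chevallier \cite{ChLLN} to study networks $(N^{n,1},\dots,N^{n,n})$
with intensities
\begin{equation}\label{eq:intensity}
\lambda^{n,i}_t=\Psi(S^{n,i}_{t-},\gamma^n_{t-}),\qquad
\gamma^n_t=\frac1n\sum_{j=1}^n\int_0^t h(t-z)\,N^{n,j}(dz),
\end{equation}
where $S^{n,i}$ is the age of neuron $i$. As $n\to\infty$, the empirical measure
$\mu^n_t=n^{-1}\sum_i\delta_{S^{n,i}_t}$ tends to the solution $u_t$ of an
age-structured equation, and $\gamma^n_t$ tends to a deterministic value $\gb(t)$.
The main result of \cite{ChCLT}, Theorem 5.12 there, is the corresponding central
limit theorem (CLT). It states that the fluctuations
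\begin{equation}\label{eq:fluct}
\eta^n_t=\sqrt n\,(\mu^n_t-u_t),\qquad \Gamma^n_t=\sqrt n\,(\gamma^n_t-\gb(t))
\end{equation}
converge in law to the unique solution of a linear system driven by a Gaussian
noise, $\eta^n$ being viewed in the dual of a weighted Sobolev space of order two.

The proof in \cite{ChCLT} uses the Hilbertian method of Fernandez and M\'el\'eard
\cite{FM}. Each neuron is coupled with an independent copy of the limit process. An
induction on $k$ shows that $k$ given neurons all part from their copies with
probability $O(n^{-k/2})$. This leads to Sobolev bounds, and then to the tightness of
$\eta^n$ and of $\Gamma^n$. The limit points are shown to solve the limit system,
and their law is determined by pathwise uniqueness and a Yamada--Watanabe argument.
This scheme has since been adapted to other spiking models \cite{Lo}, and we know of
no other proof of the theorem.

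Our starting point is that $(\eta^n,\Gamma^n)$ solves the limit system
\emph{exactly}, once its input and one of its coefficients are changed. The new
coefficient is random, but it is a measure whose mass has a deterministic bound. A
single pathwise estimate (Proposition \ref{prop:linear}) therefore serves three
purposes.
\begin{itemize}
\item It bounds the fluctuations by the driving martingales. This replaces the
coupling and the higher order total variation estimates. Second moments of the
fluctuations are enough, and the law of large numbers comes out along the way.
\item It shows that the solution is a continuous function of the input. This
replaces the tightness of $(\eta^n,\Gamma^n)$ and the study of its limit points.
\item It gives existence, pathwise uniqueness and uniqueness in law for the limit
system, with two derivatives of $\Psi$ in the age variable instead of four.
\end{itemize}
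What is left is a CLT for the noise, which reduces to the finite-dimensional one.

Several of the ideas are borrowed. To write fluctuations as a continuous image of
martingales is Kurtz's method for density-dependent Markov chains
\cite[Chapter 11]{EK}; see \cite{CDFM} for a related pathwise approach to mean-field
diffusions, which goes back to Tanaka. The closest work is that of Heesen and Stannat
\cite{HS}, on Hawkes networks \emph{without} age dependence, with $h$ of class
$\Cc^1$ and $h(0)=0$. Our outline (exact linearization, Gr\"onwall bound, continuous
mapping) is theirs. Their equation is scalar, whereas the ages bring in a
measure-valued unknown and an unbounded transport operator. We remove this operator
by means of the shift semigroup. Chevallier uses the shifts for uniqueness only
\cite[Proposition 5.11]{ChCLT}. In queueing theory they are used to represent age
processes as functions of martingales, notably by Reed and Talreja \cite{RT}; see
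also \cite{KR}. Finally, the use of Parseval's identity for Dirac masses comes from
\cite{FM,ChCLT}, and the moment bound in Corollary \ref{cor:input} is the one behind
\cite[Corollary 5.4]{ChCLT}. These arguments are all written out below, and no result
of \cite{ChCLT} is assumed.

Section \ref{sec:def} presents the model and the limit system. The deterministic
estimate is proved in Section \ref{sec:linear} and applied to the network in Section
\ref{sec:estimates}. Section \ref{sec:noise} deals with the noise, and the CLT is
Theorem \ref{thm:main}. The appendix proves Duhamel's formula and states the textbook
limit theorems that we quote.

\paragraph{General notations}
\begin{itemize}
\item $\Cc(E)$ and $\D(E)$ are the spaces of continuous and of c\`adl\`ag paths from
$\R_+$ to $E$, with the local uniform and the Skorokhod topology respectively.
Convergence in law is written $\Rightarrow$.
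\item $\Cc^k_b$ consists of the $\Cc^k$ functions on $\R_+$ that are bounded together
with their first $k$ derivatives, and $\one$ is the constant function $1$.
\item $\int_0^t$ means $\int_{(0,t]}$, and a star denotes an adjoint.
\item $\theta>0$ is an arbitrary time horizon. Constants $C$ are deterministic. They
may depend on $\theta$, on the weight $\alpha$ and on the parameters of the model, but
not on $n$ or on the truncation level $d$ used below.
\end{itemize}

\section{Definitions and limit system}\label{sec:def}

\subsection{Parameters and assumptions}

The parameters $u_0$, $h:\R_+\to\R$ and $\Psi:\R_+\times\R\to\R_+$ satisfy the
following assumptions in the whole paper.

\medskip\noindent
\begin{tabular}{p{1.3cm}|p{12.4cm}}
$(\mathcal A^{u_0})$ & $u_0$ is a bounded probability density carried by an interval
$[0,M_0]$.\\[3pt]
$(\mathcal A^{h})$ & $h$ is H\"older continuous with some exponent $\beta>0$.\\[3pt]
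$(\mathcal A^{\Psi}_y)$ & $\Psi(s,y)$ is $\Cc^2$ in $y$, and $\Psi$,
$\partial_y\Psi$, $\partial_y^2\Psi$ are bounded.\\[3pt]
$(\mathcal A^{\Psi}_s)$ & $\Psi(\cdot,y)\in\Cc^2_b$ and
$\partial_y\Psi(\cdot,y)\in\Cc^1_b$, with norms locally bounded in $y$.
\end{tabular}

\begin{rem}
Assumption $(\mathcal A_{\rm CLT})$ of \cite{ChCLT} consists of these four conditions
and of a $\Cc^4_b$ bound on $\Psi(\cdot,y)$, which we do not need.
\end{rem}

\subsection{The network and its mean-field limit}

We are given a filtration $\mathbb F=(\mathcal F_t)_{t\ge0}$, i.i.d.\
$\mathcal F_0$-measurable ages $S^i_0$ with density $u_0$, and independent
$\mathbb F$-Poisson measures $\Pi^i$ on $\R_+^2$ with unit intensity. The network is
defined by
\[
N^{n,i}_t=\int_0^t\!\!\int_0^\infty 1_{\{x\le\lambda^{n,i}_z\}}\,\Pi^i(dz,dx),
\qquad 1\le i\le n,
\]
and by \eqref{eq:intensity}. The c\`adl\`ag process $S^{n,i}$ starts from $S^i_0$,
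grows at unit speed and is reset to $0$ at the points of $N^{n,i}$. As $\Psi$ is
bounded, the network can be built one point at a time. Almost surely, no two neurons
fire together, and all ages stay in $K_\theta:=[0,M_0+\theta]$ up to time $\theta$.

The centring terms in \eqref{eq:fluct} are defined through the limit point process
$\overline N$ constructed in \cite{ChLLN}. Its age $\overline S_t$ has law $u_t$,
starting from $u_0$, and its intensity is $\psi_t(\overline S_{t-})$, where
\begin{equation}\label{eq:gbar}
\psi_t:=\Psi(\cdot,\gb(t)),\qquad
\gb(t)=\int_0^t h(t-z)\dual{u_z}{\psi_z}\,dz .
\end{equation}
This definition is all that we take from \cite{ChLLN}. Note that $\gb$ is continuous
and that $u_t$ is carried by $K_\theta$ for $t\le\theta$. We also set
$q_t:=\partial_y\Psi(\cdot,\gb(t))$.

\subsection{Weighted Sobolev spaces}

Fix $\alpha>1/2$. Let $\Cc^\infty_c$ be the space of smooth functions with compact
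support in $[0,\infty)$; they need not vanish at $0$. The Hilbert space
$\W^k=\W^{k,\alpha}_0$ is its completion for the norm
\[
\|\varphi\|_k=\Big(\sum_{j=0}^k\int_0^\infty
\frac{\varphi^{(j)}(s)^2}{1+s^{2\alpha}}\,ds\Big)^{1/2}.
\]
Its dual is $(\W^{-k},\|\cdot\|_{-k})$, so that $\W^{-1}\subset\W^{-2}$ continuously.
We put $E_k:=\W^{-k}\times\R$, with $\|(w,x)\|_{-k}:=\|w\|_{-k}+|x|$. We use three
elementary facts, in which $k\ge1$.\footnote{The spaces are separable, so a map into
one of them is measurable once its pairings with a total family of linear forms are
(the $\delta_s$, in the case of $\W^k$). This settles the measurability of all the
integrands below. Vector-valued integrals are Bochner integrals.}

\begin{itemize}
\item[(S1)] The derivative $\partial:\varphi\mapsto\varphi'$ is bounded from
$\W^{k+1}$ to $\W^k$. The weight is integrable, so $\Cc^k_b\subset\W^k$. By Leibniz's
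rule, multiplication by $f\in\Cc^k_b$ has norm at most $C\|f\|_{\Cc^k_b}$ on $\W^k$,
and by duality on $\W^{-k}$.

\item[(S2)] The weight is bounded below on $K_\theta$. Hence, for $s,s'\in K_\theta$,
we have $|\varphi(s)|\le C\|\varphi\|_1$ and
$|\varphi(s)-\varphi(s')|\le C|s-s'|^{1/2}\|\varphi\|_1$. It follows that
$\W^k\subset\Cc^{k-1}$, that $s\mapsto\delta_s$ is continuous in $\W^{-1}$, and that
$\|\nu\|_{-1}\le C|\nu|(K_\theta)$ for a signed measure $\nu$ on $K_\theta$. It also
follows that the reset operator $R\varphi:=\varphi(0)\one-\varphi$ is bounded on
$\W^k$.

\item[(S3)] Since $1+(s+t)^{2\alpha}\le C(1+s^{2\alpha})$ for $t\le\theta$, the shifts
$\tau_t\varphi:=\varphi(\cdot+t)$, $t\le\theta$, have norm at most $C$ on $\W^k$. By
density of $\Cc^\infty_c$, they form a strongly continuous semigroup, and
$\tau_t\varphi=\varphi+\int_0^t\tau_r\varphi'\,dr$ in $\W^k$ for
$\varphi\in\W^{k+1}$. As on every Hilbert space, the adjoint semigroup is strongly
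continuous too \cite[Corollary 1.10.6]{Pazy}.
\end{itemize}

\subsection{The limit system}

\begin{defn}\label{def:noise}
Let $\eta_0$ and $W$ be independent centred Gaussian elements of $\W^{-2}$ and
$\Cc(\W^{-2})$ such that, for $\varphi,\tilde\varphi\in\W^2$,
\begin{align*}
\E[\dual{\eta_0}{\varphi}\dual{\eta_0}{\tilde\varphi}]
&=\dual{u_0}{\varphi\tilde\varphi}-\dual{u_0}{\varphi}\dual{u_0}{\tilde\varphi},\\
\E[W_t(\varphi)W_{t'}(\tilde\varphi)]
&=\int_0^{t\wedge t'}\dual{u_z}{\psi_z\varphi\tilde\varphi}\,dz.
\end{align*}
Let $V$ be the continuous version of the Wiener integral
$V_t=\int_0^th(t-z)\,dW_z(\one)$.
\end{defn}

For the existence of these objects, see Remark \ref{rem:series} and the proof of
Corollary \ref{cor:input}. The limit system of \cite{ChCLT} reads: for all $t\ge0$
and $\varphi\in\W^3$,
\begin{align}
\dual{\eta_t}{\varphi}&=\dual{\eta_0}{\varphi}
+\int_0^t\big(\dual{\eta_z}{\varphi'+\psi_zR\varphi}
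+\dual{u_z}{q_zR\varphi}\Gamma_z\big)\,dz+W_t(R\varphi),\label{eq:lim1}\\
\Gamma_t&=\int_0^th(t-z)\big(\dual{\eta_z}{\psi_z}
+\dual{u_z}{q_z}\Gamma_z\big)\,dz+V_t.\label{eq:lim2}
\end{align}

\section{A deterministic linear system}\label{sec:linear}

Take a measurable and locally bounded \emph{coefficient} $b:\R_+\to\W^{-1}$, and an
\emph{input} $\xi=(m,v)\in\D(E_1)$. We say that $X=(\eta,\Gamma)\in\D(E_2)$ solves
$\mathcal S(b,\xi)$ if, with
\[
F_z:=\psi_z\eta_z+\Gamma_zb_z\in\W^{-2},
\]
we have, for all $t\ge0$ and $\varphi\in\W^3$,
\begin{align}
\dual{\eta_t}{\varphi}&=\dual{m_t}{\varphi}
+\int_0^t\big(\dual{\eta_z}{\varphi'}+\dual{F_z}{R\varphi}\big)\,dz,\label{eq:S1}\\
\Gamma_t&=v_t+\int_0^th(t-z)\dual{F_z}{\one}\,dz.\label{eq:S2}
\end{align}
Equations \eqref{eq:lim1}--\eqref{eq:lim2} are the case
\begin{equation}\label{eq:limdata}
\bb_z:=q_zu_z,\qquad \overline\xi:=(\eta_0+R^*W,\,V).
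\end{equation}
The input is asked to be one degree more regular than the solution. This pays for the
derivative in \eqref{eq:S1}.

\begin{prop}\label{prop:linear}
The system $\mathcal S(b,\xi)$ has a unique solution $X=\Phi_b(\xi)$. The path
$X-\xi$ is continuous in $E_2$, and
\begin{equation}\label{eq:key}
\sup_{t\le\theta}\|X_t-\xi_t\|_{-2}\le C\int_0^\theta\|\xi_z\|_{-1}\,dz,
\end{equation}
where $C$ does not depend on $\xi$, and depends on $b$ only through an upper bound for
$\sup_{z\le\theta}\|b_z\|_{-1}$. The map $\Phi_b:\D(E_1)\to\D(E_2)$ is linear and
continuous.
\end{prop}

\begin{proof}
Equation \eqref{eq:S1} says that $\eta-m$ solves the transport equation of Lemma
\ref{lem:duhamel} with the $\W^{-2}$-valued source $\partial^*m+R^*F$. By that lemma,
$X$ is a solution if and only if $Y:=X-\xi$ satisfies $Y=\mathcal TY$, where
\[
(\mathcal TY)_t:=\int_0^t\Big(\tau_{t-z}^*(\partial^*m_z+R^*F_z),\;
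h(t-z)\dual{F_z}{\one}\Big)\,dz
\]
and $F$ is computed from $\xi+Y$. By (S3) and dominated convergence, $\mathcal T$ maps
$\D(E_2)$ into $\Cc(E_2)$. By $(\mathcal A^\Psi_s)$ and (S1), we have
$\|F_z\|_{-2}\le C\|X_z\|_{-2}$ for $z\le\theta$. Since $F$ is linear in $X$,
(S1)--(S3) give, for $t\le\theta$,
\[
\|(\mathcal T0)_t\|_{-2}\le C\int_0^t\|\xi_z\|_{-1}\,dz,\qquad
\|(\mathcal TY-\mathcal T\tilde Y)_t\|_{-2}\le C\int_0^t\|Y_z-\tilde Y_z\|_{-2}\,dz .
\]
The $j$th iterate of $\mathcal T$ is thus $(C\theta)^j/j!$-Lipschitz for the uniform
norm on $[0,\theta]$. So $\mathcal T$ has a unique fixed point, which is continuous,
and Gr\"onwall's lemma gives \eqref{eq:key}.

Linearity follows from uniqueness. If $\xi^j\to\xi$ in $\D(E_1)$, then
$\int_0^\theta\|\xi^j_z-\xi_z\|_{-1}dz\to0$ by bounded convergence. By
\eqref{eq:key}, $\Phi_b(\xi^j)-\xi^j$ then tends locally uniformly to the continuous
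path $\Phi_b(\xi)-\xi$. Hence $\Phi_b(\xi^j)\to\Phi_b(\xi)$ in $\D(E_2)$.
\end{proof}

\section{Estimates on the fluctuations}\label{sec:estimates}

\subsection{An exact linear equation}

The noise of the network is given by the pathwise integrals
\[
W^n_t:=\frac1{\sqrt n}\sum_{i=1}^n\int_0^t\delta_{S^{n,i}_{z-}}
\big(N^{n,i}(dz)-\lambda^{n,i}_zdz\big),\qquad
V^n_t:=\int_0^th(t-z)\,dW^n_z(\one).
\]
By (S2), $W^n$ and $\mu^n$ are c\`adl\`ag in $\W^{-1}$, and so is
$u_t=\E[\delta_{\overline S_t}]$ by dominated convergence. For $\varphi\in\W^1$, the
processes $W^n(\varphi)$ are square integrable martingales with predictable brackets
\begin{equation}\label{eq:bracket}
\langle\!\langle W^n(\varphi),W^n(\tilde\varphi)\rangle\!\rangle_t
=\int_0^t\dual{\Psi(\cdot,\gamma^n_z)\mu^n_z}{\varphi\tilde\varphi}\,dz .
\end{equation}
In analogy with \eqref{eq:limdata}, we put
\[
q^n_z:=\int_0^1\partial_y\Psi\big(\cdot,(1-r)\gb(z)+r\gamma^n_z\big)\,dr,\qquad
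b^n_z:=q^n_z\mu^n_z,\qquad \xi^n:=(\eta^n_0+R^*W^n,\,V^n).
\]

\begin{prop}\label{prop:exact}
Almost surely, $X^n:=(\eta^n,\Gamma^n)$ solves $\mathcal S(b^n,\xi^n)$.
\end{prop}

\begin{proof}
Let $\varphi\in\W^3$. An age grows at unit speed between its resets, so
\[
\varphi(S^{n,i}_t)=\varphi(S^i_0)+\int_0^t\varphi'(S^{n,i}_z)\,dz
+\int_0^tR\varphi(S^{n,i}_{z-})\,N^{n,i}(dz).
\]
We average over $i$ and compensate the point measures, here and in
\eqref{eq:intensity}:
\begin{align*}
\dual{\mu^n_t}{\varphi}&=\dual{\mu^n_0}{\varphi}+\int_0^t\big(\dual{\mu^n_z}{\varphi'}
+\dual{\Psi(\cdot,\gamma^n_z)\mu^n_z}{R\varphi}\big)\,dz+n^{-1/2}W^n_t(R\varphi),\\
\gamma^n_t&=\int_0^th(t-z)\dual{\Psi(\cdot,\gamma^n_z)\mu^n_z}{\one}\,dz+n^{-1/2}V^n_t.
\end{align*}
The pair $(u,\gb)$ satisfies the same two equations without the noise terms. The first
is obtained by taking expectations in the formula for $\varphi(\overline S_t)$, and the
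second is \eqref{eq:gbar}. Subtract, multiply by $\sqrt n$, and use the identity
\begin{equation}\label{eq:flux}
F^n_z:=\sqrt n\,\big(\Psi(\cdot,\gamma^n_z)\mu^n_z-\psi_zu_z\big)
=\psi_z\eta^n_z+\Gamma^n_zb^n_z,
\end{equation}
which holds because $\Psi(\cdot,\gamma^n_z)-\psi_z=(\gamma^n_z-\gb(z))\,q^n_z$.
\end{proof}

\subsection{Second moments}

Take a sequence in $\Cc^\infty_c$ that is dense in $\W^2$, and orthonormalize it in
$\W^1$. This gives an orthonormal basis $(\varphi_j)_{j\ge1}\subset\Cc^\infty_c$ of
$\W^1$ whose span is dense in $\W^2$. Let $(\varphi_j^*)$ be the dual basis of
$\W^{-1}$. By Parseval's identity, $\sum_j\varphi_j(s)^2=\|\delta_s\|_{-1}^2$, which is
continuous in $s$ by (S2). Dini's theorem therefore shows that the finite numbers
\[
\varepsilon_d:=\sup_{s\in K_\theta}\sum_{j>d}\varphi_j(s)^2,\qquad d\ge0,
\]
tend to $0$ as $d\to\infty$.

\begin{lem}\label{lem:tail}
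For all $n\ge1$ and $d\ge0$,
\[
\sum_{j>d}\E\Big[\dual{\eta^n_0}{\varphi_j}^2
+\sup_{t\le\theta}W^n_t(\varphi_j)^2\Big]\le C\varepsilon_d .
\]
The same bound holds for $(\eta_0,W)$.
\end{lem}

\begin{proof}
The initial ages are i.i.d., so
$\E[\dual{\eta^n_0}{\varphi_j}^2]\le\dual{u_0}{\varphi_j^2}$. By Doob's inequality and
\eqref{eq:bracket}, the supremum has expectation at most
$4\|\Psi\|_\infty\int_0^\theta\E\dual{\mu^n_z}{\varphi_j^2}\,dz$. Now sum over $j>d$.
The proof for $(\eta_0,W)$ is the same, with $u$ in place of $\mu^n$, because
$W(\varphi_j)$ is centred with independent increments.
\end{proof}

\begin{rem}\label{rem:series}
By the case $d=0$, the series $\sum_j\dual{\eta_0}{\varphi_j}\varphi_j^*$ and
$\sum_jW_t(\varphi_j)\varphi_j^*$ converge almost surely in $\W^{-1}$, locally
uniformly in $t$. Their sums agree with $\eta_0$ and $W_t$ on every $\varphi_j$, hence
on $\W^2$. Thus $\eta_0\in\W^{-1}$ and $W\in\Cc(\W^{-1})$ almost surely. The same
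series construct $(\eta_0,W)$ from real Gaussian coordinates with the prescribed
covariances.
\end{rem}

\begin{prop}\label{prop:moments}
We have
\[
\sup_{n\ge1}\,\sup_{t\le\theta}\,\E\big[\|X^n_t\|_{-2}^2+\|F^n_t\|_{-2}^2\big]<\infty
\qquad\text{and}\qquad
\lim_{n\to\infty}\,\sup_{t\le\theta}\,\E\big[\|b^n_t-\bb_t\|_{-1}^2\big]=0 .
\]
\end{prop}

\begin{proof}
Let $t\le\theta$. The measure $b^n_t$ is carried by $K_\theta$ and has total variation
at most $\|\partial_y\Psi\|_\infty$, so $\|b^n_t\|_{-1}\le C$ by (S2). By Proposition
\ref{prop:exact}, the bound \eqref{eq:key} thus holds for $(X^n,\xi^n)$, with a
deterministic constant that does not depend on $n$. Moreover,
$\E[\|\xi^n_t\|_{-1}^2]\le C$ by Lemma \ref{lem:tail} with $d=0$ and because
$\E[(V^n_t)^2]\le\|\Psi\|_\infty\int_0^\theta h^2$. This bounds
$\E[\|X^n_t\|^2_{-2}]$, and $\|F^n_t\|_{-2}\le C\|X^n_t\|_{-2}$ by \eqref{eq:flux}.

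Next, write $b^n_t-\bb_t=(q^n_t-q_t)\mu^n_t+q_t(\mu^n_t-u_t)$. Since $\partial_y^2\Psi$
is bounded and $\|q_t\|_{\Cc^1_b}\le C$, (S1) and (S2) give
\[
\|b^n_t-\bb_t\|_{-1}\le Cn^{-1/2}|\Gamma^n_t|+C\|\mu^n_t-u_t\|_{-1}.
\]
By Jensen's inequality, a probability measure $\nu$ on $K_\theta$ satisfies
$\sum_{j>d}\dual{\nu}{\varphi_j}^2\le\varepsilon_d$. Hence
\[
\|\mu^n_t-u_t\|_{-1}^2=\sum_{j\ge1}\dual{\mu^n_t-u_t}{\varphi_j}^2
\le\frac{\|\eta^n_t\|_{-2}^2}{n}\sum_{j\le d}\|\varphi_j\|_2^2+4\varepsilon_d .
\]
Take expectations, let $n\to\infty$, and then let $d\to\infty$.
\end{proof}

\section{Convergence of the noise}\label{sec:noise}

\begin{prop}\label{prop:noise}
We have $(\eta^n_0,W^n)\Rightarrow(\eta_0,W)$ in $\W^{-1}\times\D(\W^{-1})$.
\end{prop}

\begin{proof}
Truncate the expansions in the basis $(\varphi_j^*)$ after $d$ terms. By Lemma
\ref{lem:tail}, the error, measured in the uniform norm on $[0,\theta]$, tends to $0$
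in $L^2$ as $d\to\infty$. This holds uniformly in $n$, and also for the limit. By
Theorem \ref{thm:classical}(a), it is enough to show that, for each $d$, the pair
\[
Z^n:=(\dual{\eta^n_0}{\varphi_j})_{j\le d},\qquad M^n:=(W^n(\varphi_j))_{j\le d}
\]
converges in law to its analogue $(Z,M)$ built from $(\eta_0,W)$.

The classical CLT gives $Z^n\Rightarrow Z$. The jumps of $W^n(\varphi_j)$ are at most
$n^{-1/2}\|\varphi_j\|_\infty$ in size. By \eqref{eq:bracket} and \eqref{eq:flux},
\[
\langle\!\langle W^n(\varphi_j),W^n(\varphi_l)\rangle\!\rangle_t
=\int_0^t\dual{u_z}{\psi_z\varphi_j\varphi_l}\,dz
+\frac1{\sqrt n}\int_0^t\dual{F^n_z}{\varphi_j\varphi_l}\,dz,
\]
and the last term tends to $0$ in $L^1$ by Proposition \ref{prop:moments}. Theorem
\ref{thm:classical}(b) gives $M^n\Rightarrow M$.

For the joint law, let $f\ge1$ be a bounded continuous function on $\R^d$, and let
$\mathbb P^n$ have density $f(Z^n)/\E[f(Z^n)]$ with respect to $\mathbb P$. These
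densities are $\mathcal F_0$-measurable and uniformly bounded. So under $\mathbb P^n$
the process $M^n$ is still a martingale with the same brackets, and these still
converge in probability. Thus $M^n\Rightarrow M$ under $\mathbb P^n$ too, and
\[
\E[f(Z^n)g(M^n)]\longrightarrow\E[f(Z)]\,\E[g(M)]
\]
for every bounded continuous $g$. By linearity, this extends to every bounded
continuous $f$. The tight sequence $(Z^n,M^n)$ therefore has the product law as its
only limit point.
\end{proof}

\begin{cor}\label{cor:input}
Almost surely $\overline\xi\in\Cc(E_1)$, and $\xi^n\Rightarrow\overline\xi$ in
$\D(E_1)$.
\end{cor}

\begin{proof}
The function $\kappa(r):=h(r\vee0)-h(0)$ is $\beta$-H\"older on $\R$ and vanishes on
$\R_-$. The process $U^n:=V^n-h(0)W^n(\one)$ satisfies
$U^n_t=\int_0^\theta\kappa(t-z)\,dW^n_z(\one)$ for $t\le\theta$, so it is continuous
and starts from $0$. Fix an integer $p>1/(2\beta)$. For $r,t\le\theta$, apply the
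Burkholder--Davis--Gundy inequality to the martingale with integrand
$z\mapsto\kappa(t-z)-\kappa(r-z)$. It gives
\[
\E\big[|U^n_t-U^n_r|^{2p}\big]\le C|t-r|^{2p\beta}\,
\E\Big[\Big(\frac1n\sum_{i=1}^nN^{n,i}_\theta\Big)^p\Big]\le C|t-r|^{2p\beta},
\]
where we used convexity and
$N^{n,i}_\theta\le\Pi^i([0,\theta]\times[0,\|\Psi\|_\infty])$. By Theorem
\ref{thm:classical}(c), $(U^n)$ is tight in $\Cc(\R)$. The Gaussian process
$U_t:=\int_0^t\kappa(t-z)\,dW_z(\one)$ has increments of variance at most
$C|t-r|^{2\beta}$, so it obeys the same bound and can be taken continuous. Then
$V=h(0)W(\one)+U$ is continuous, and $\overline\xi\in\Cc(E_1)$ by Remark
\ref{rem:series}.

By Proposition \ref{prop:noise}, the sequence $(\eta^n_0,W^n,U^n)$ is tight in
$\W^{-1}\times\D(\W^{-1})\times\Cc(\R)$, and any limit point can be written
$(\eta_0,W,\tilde U)$. Fubini's theorem gives
\[
\int_0^tU^n_r\,dr=\int_0^t\kappa(t-z)\,W^n_z(\one)\,dz,\qquad t\ge0 .
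\]
Both sides are continuous functions of $(W^n,U^n)$, so the identity holds for
$(W,\tilde U)$. It also holds for $(W,U)$, by Fubini's theorem for Wiener integrals.
Differentiating in $t$, we get $\tilde U=U$. Hence
$(\eta^n_0,W^n,U^n)\Rightarrow(\eta_0,W,U)$. Finally,
$\xi^n=(\eta^n_0+R^*W^n,\,h(0)W^n(\one)+U^n)$ is a continuous function of this triple.
\end{proof}

\section{The central limit theorem}

\begin{thm}\label{thm:main}
Assume $(\mathcal A^{u_0})$, $(\mathcal A^h)$, $(\mathcal A^\Psi_y)$ and
$(\mathcal A^\Psi_s)$, and let $\alpha>1/2$. Almost surely, the system
\eqref{eq:lim1}--\eqref{eq:lim2} has exactly one solution $(\eta,\Gamma)$ in
$\Cc(\R_+,\W^{-2,\alpha}_0\times\R)$. It is a measurable function of $(\eta_0,W)$, so
its law is unique too. Moreover,
\[
(\eta^n,\Gamma^n)\Rightarrow(\eta,\Gamma)\quad\text{in }
\D(\R_+,\W^{-2,\alpha}_0\times\R).
\]
\end{thm}

\begin{proof}
The limit system is $\mathcal S(\bb,\overline\xi)$, and $\overline\xi\in\Cc(E_1)$. By
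Proposition \ref{prop:linear}, its only solution is $\Phi_{\bb}(\overline\xi)$, which
is a continuous path.

In Proposition \ref{prop:exact}, replace $b^n$ by $\bb$ and move the difference into
the input. This gives $X^n=\Phi_{\bb}(\xi^n+\rho^n)$, where $\rho^n\in\Cc(E_1)$ is
defined by
\[
\rho^n_t:=\int_0^t\Gamma^n_z\Big(R^*(b^n_z-\bb_z),\;
h(t-z)\dual{b^n_z-\bb_z}{\one}\Big)\,dz .
\]
By the Cauchy--Schwarz inequality and Proposition \ref{prop:moments}, for every
$\theta$,
\[
\E\Big[\sup_{t\le\theta}\|\rho^n_t\|_{-1}\Big]\le
C\int_0^\theta\E\big[|\Gamma^n_z|^2\big]^{1/2}\,
\E\big[\|b^n_z-\bb_z\|_{-1}^2\big]^{1/2}dz\longrightarrow0 .
\]
With Corollary \ref{cor:input}, this shows that $\xi^n+\rho^n\Rightarrow\overline\xi$
in $\D(E_1)$. The map $\Phi_{\bb}$ is deterministic and continuous, so
$X^n\Rightarrow\Phi_{\bb}(\overline\xi)$ in $\D(E_2)$.
\end{proof}

\appendix
\section{Auxiliary results}

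\begin{lem}[Duhamel's formula]\label{lem:duhamel}
Let $g:\R_+\to\W^{-2}$ be measurable and locally bounded. The equation
\[
\dual{\zeta_t}{\varphi}=\int_0^t\big(\dual{\zeta_z}{\varphi'}
+\dual{g_z}{\varphi}\big)\,dz,\qquad t\ge0,\ \varphi\in\W^3,
\]
has exactly one solution in $\D(\W^{-2})$, namely
$\zeta_t=\int_0^t\tau^*_{t-z}g_z\,dz$.
\end{lem}

\begin{proof}
This path is continuous by (S3). To see that it is a solution, insert
$\tau_{t-z}\varphi=\varphi+\int_z^t\tau_{r-z}\varphi'\,dr$ into
$\dual{\zeta_t}{\varphi}=\int_0^t\dual{g_z}{\tau_{t-z}\varphi}\,dz$ and exchange the
two integrals.

The difference $e$ of two solutions satisfies $e_t=\int_0^t\partial^*e_z\,dz$ in
$\W^{-3}$. For $\varphi\in\Cc^\infty_c$, the map $z\mapsto\tau_{t-z}\varphi$ is $\Cc^1$
from $[0,t]$ to $\W^3$, with derivative $-\partial\tau_{t-z}\varphi$. Hence
$z\mapsto\dual{e_z}{\tau_{t-z}\varphi}$ is Lipschitz, and its derivative is
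$\dual{\partial^*e_z}{\tau_{t-z}\varphi}-\dual{e_z}{\partial\tau_{t-z}\varphi}=0$
almost everywhere. So $\dual{e_t}{\varphi}=0$, and $e_t=0$ by density.
\end{proof}

The following statements are quoted from \cite[Theorem 3.2]{Bil},
\cite[Theorem 7.1.4]{EK} and \cite[Theorems I.2.1 and XIII.1.8]{RY} respectively. When
(a) is applied to $\D(E)$, we use the Skorokhod metric of \cite[Section 3.5]{EK}. The
distance between $x$ and $\tilde x$ is then at most
$e^{-\theta}+\sup_{t\le\theta}\|x_t-\tilde x_t\|$, for every $\theta$.

\begin{thm}\label{thm:classical}\
\begin{itemize}
\item[(a)] Let $Y^n$, $Y^{n,d}$, $Y^{\infty,d}$, $Y$ be random elements of a separable
metric space. Suppose that $Y^{n,d}\Rightarrow Y^{\infty,d}$ for each $d$, that
$Y^{\infty,d}\Rightarrow Y$, and that
$\lim_d\limsup_n\mathbb P(\operatorname{dist}(Y^{n,d},Y^n)>\varepsilon)=0$ for each
$\varepsilon>0$. Then $Y^n\Rightarrow Y$.

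\item[(b)] Let $M^n$ be c\`adl\`ag square integrable martingales in $\R^d$, starting
from $0$, whose jumps are bounded by constants tending to $0$. Suppose that their
matrices of predictable brackets are continuous and converge in probability, at each
time $t$, to $c(t)$, where $c$ is deterministic and continuous. Then $M^n$ converges in
law in $\D(\R^d)$ to the continuous centred Gaussian process with covariance
$c(t\wedge t')$.

\item[(c)] Let $a>0$ and $a'>1$. Let $U^n$ be real processes starting from $0$ such
that, for each $\theta$, $\sup_n\E[|U^n_t-U^n_r|^a]\le C|t-r|^{a'}$ for
$r,t\le\theta$. Then they have continuous versions, and these are tight in $\Cc(\R)$.
\end{itemize}
\end{thm}

\end{document}
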